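# Exact thresholds for tipping cascades driven by higher-order interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When one element of a network of bistable units is forced past its tipping point, it may drag the others with it. Simulations have shown that attractive three-body interactions promote such cascades and that repulsive ones hinder them. In this article, we derive the thresholds from the full network equations, without a closure approximation. On any network with weak pairwise coupling, a cascade starts when the higher-order coupling reaches $1/(\xi\lambda)$. Here $\xi\approx1.08$ is the state of the forced element, and $\lambda$ is the largest eigenvalue of the graph formed by its neighbors. On Erdős–Rényi networks with $N^{-2/3}\ll p\ll1$, the same value is the sharp threshold for a network-wide cascade throughout the subcritical range of pairwise coupling. For $p\ll N^{-1/2}$ it falls with density in steps, through the values $1/(\xi\sqrt k)$. For $p\ll N^{-2/3}$ and mean degree much larger than $\log N$, bounded attractive coupling leaves the pairwise threshold unchanged. For dense networks we obtain the phase boundaries in closed form for both signs of the coupling. Repulsion becomes effective at strengths smaller than those attraction needs, by a factor of the order of the mean degree.

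## I. Introduction

Ice sheets, lakes and many other systems have two stable states, and they switch abruptly when a control parameter crosses a threshold [1,2]. If such tipping elements are coupled, one switch can cause others [3,4]. The basic quantitative question is how strong the coupling must be for a single forced element to set off a cascade.

On networks with pairwise coupling, the answer depends on the topology [5], and particularly on small motifs around the forced element [6]. The related problem of reviving a collapsed network from one node has been treated by a recursion over shells around that node [7].

Elements can also interact in groups [8]. Ghosh and Shrimali [9] added such higher-order interactions (HOIs) on the triangles of a network of cusp elements. Their simulations show that attractive HOIs produce cascades where pairwise coupling alone does not, and that repulsive HOIs suppress cascades. By numerical continuation of a three-node system, they found saddle-node, transcritical and pitchfork routes. They did not give a formula for the threshold or its dependence on network size and density.

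Later theories of transitions with HOIs reduce the network to a few collective variables [10,11]. In particular, Ref. [10] treats double-well units with the same coupling as Ref. [9], under the assumption that all nodes stay near one effective state. A single tipped element violates this assumption. For discrete-state contagion, closure approximations show that group interactions lower the invasion threshold when they overlap with pairwise ones [12,13]. The way groups overlap also controls spreading from one seed [14]. The observation of Ref. [12] that pairwise interactions "activate" triangles is the closest precedent for the mechanism studied here. We know of no proved cascade threshold for networks of tipping elements with HOIs.

In this article, we prove such thresholds for the model of Ref. [9]. Once the forced element has tipped, each triangle containing it acts as a linear coupling between two of its neighbors. We show that the instability of this coupling decides the onset of a cascade on any network with weak pairwise coupling. We then show that on random networks with enough triangles it also decides the fate of the whole network. Next we compute the phase boundary on dense networks. Finally, we find the range in which repulsive HOIs protect a dense network. All results are analytical.

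## II. Model

Let $A$ be the adjacency matrix of an undirected network with $N$ nodes, and let $B_{ijk}=A_{ij}A_{jk}A_{ki}$. With the parameters of Ref. [9], the model is

$$
\dot x_i=f_i(x)=-h(x_i)+r\delta_{i1}+\epsilon_1\sum_jA_{ij}x_j+\epsilon_2\sum_{j,k}B_{ijk}x_jx_k,\qquad x(0)=0, \tag{1}
$$

where $r=0.2$ and

$$
h(x)=4\left(x-\tfrac12\right)^3-\left(x-\tfrac12\right)=x\,g(x),\qquad g(x)=2-6x+4x^2 .
$$

The double sum runs over ordered pairs. We call the two coupling terms the *input* to node $i$, and we call node 1 the *seed*. A node *tips* if its state exceeds $1/2$ at some time. A *cascade* occurs if a node other than the seed tips, and $F$ denotes the fraction of nodes that tip.

The lower branch of a single element ends at the fold $x_f=(3-\sqrt3)/6$, where $h(x_f)=1/\sqrt{27}<r$. An isolated seed therefore converges to the unique root $\xi$ of $h(\xi)=r$, which satisfies $1.07<\xi<1.08$. We often use the fact that, for $x>0$,

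$$
g(x)\ge2\iff x\ge\tfrac32 . \tag{2}
$$

Also, $g$ increases for $x\ge3/4$, and $g(x)\le4x^2$ for $x\ge1/3$.

Let $\Gamma_i$ be the set of neighbors of node $i$. The *neighborhood graph* $L_i$ is the graph induced on $\Gamma_i$. Its edges correspond to the $T_i$ triangles at $i$. We identify graphs with their adjacency matrices, so the last term of Eq. (1) is $\epsilon_2x^{T}L_ix$. We write $\lambda(H)$ for the largest eigenvalue of a graph $H$, and abbreviate

$$
\Gamma=\Gamma_1,\qquad L=L_1,\qquad \lambda=\lambda(L).
$$

*Triangle clusters* are the connected components that remain after deleting every edge that lies in no triangle.

For $\epsilon_1,\epsilon_2\ge0$, Eq. (1) is cooperative on $x\ge0$, meaning that $\partial f_i/\partial x_j\ge0$ for $j\ne i$. Such a flow preserves the componentwise order. A solution starting from $z$ is nondecreasing if $f(z)\ge0$ and nonincreasing if $f(z)\le0$ [15]. We call a vector $z\ge0$ with $f(z)\le0$ a *barrier*. Large constant vectors are barriers, and $f(0)\ge0$. The solution of Eq. (1) therefore increases to an equilibrium that lies below every barrier.

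Throughout Sec. III, when the couplings are nonnegative, $x$ denotes this equilibrium. It is nondecreasing in both couplings and satisfies $x_1\ge\xi$. If $\epsilon_1>0$, it is positive at every node connected to the seed.

## III. Igniting tipping cascades with attractive HOI

### A. Arbitrary networks

We first describe what one node does to its neighbors.

**Lemma 1.** *Let $\epsilon_1>0$ and $\epsilon_2\ge0$. Let $v$ be connected to the seed, and let $H$ be a subgraph of $L_v$ with at least one edge.*

*(a) Some node $j$ of $H$ has $g(x_j)\ge2\epsilon_2x_v\lambda(H)$. In particular, $x_j\ge3/2$ if $\epsilon_2x_v\lambda(H)\ge1$.*

*(b) If $H$ has minimum degree $k$ and $\epsilon_2x_vk\ge1$, then every node $j$ of $H$ has $x_j\ge3/2$ and $g(x_j)\ge2\epsilon_2x_vk$.*

*Proof.* Dropping nonnegative terms from the equilibrium equation gives

$$
x_jg(x_j)\ge2\epsilon_2x_v(Hx)_j,\qquad j\in H. \tag{3}
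$$

Multiply by a nonnegative leading eigenvector $\phi$ of $H$ and sum over $j$. This gives $\sum_j\phi_jx_j[g(x_j)-2\epsilon_2x_v\lambda(H)]\ge0$, and (a) follows. For (b), apply Eq. (3) at the node of $H$ with the smallest state. Then use Eq. (2) and the monotonicity of $g$. ∎

Testing against a leading eigenvector is a classical device [16], familiar from epidemic thresholds [17]. Here it is applied to the graph that a tipped node switches on.

**Theorem 1.** *Consider any finite network.*

*(a) Let $\epsilon_2$ have either sign. If $\epsilon_2\xi\mu<1$ for every eigenvalue $\mu$ of $L$, there is no cascade for sufficiently small $\epsilon_1\ge0$.*

*(b) If $\epsilon_2\xi\lambda\ge1$, there is a cascade for every $\epsilon_1>0$. The seed and at least one neighbor end above $8/5$.*

*(c) If in (b) also $\epsilon_2\ge2/3$, the whole triangle cluster of the seed tips. For sufficiently small $\epsilon_1>0$, no other node does.*

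*Proof.* (a) At $\epsilon_1=0$ only the seed moves, and the solution converges to $(\xi,0,\dots,0)$. The Jacobian there is block diagonal, with blocks $-h'(\xi)$ and $-2I+2\epsilon_2\xi L$, so it is negative definite. The flow therefore points strictly into a small ball around this point, and it still does for small $\epsilon_1$. By continuous dependence over a finite time, the perturbed solution enters the ball before any other node tips.

(b) Let $H$ be a component of $L$ with $\lambda(H)=\lambda$, and let $\phi>0$ be its leading eigenvector. Keep only the triangles formed by the seed and $H$:

$$
\dot z_1=-h(z_1)+r+\epsilon_2z^THz,\qquad \dot z_j=-h(z_j)+2\epsilon_2z_1(Hz)_j\quad(j\in H).
$$

The restriction of $x$ is a barrier for this subsystem. For small $\eta>0$, the point $(\xi,\eta\phi)$ lies below $x$. Its velocity is nonnegative, because $g(\eta\phi_j)\le2\le2\epsilon_2\xi\lambda$. Hence the subsystem has an equilibrium $z$ with $(\xi,\eta\phi)\le z\le x$.

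Let $y=z_k$ be the largest state on $H$. The argument of Lemma 1(a) gives $y\ge3/2$ and $g(y)\ge2\epsilon_2\lambda z_1\ge2z_1/\xi$. The neighbors also feed back on the seed:

$$
z_1h(z_1)\ge\epsilon_2z_1z^THz\ge2\epsilon_2z_1y\,(Hz)_k=y\,h(y).
$$

Since $u\,h(u)$ increases for $u\ge1$, we get $z_1\ge y$. It follows that $g(y)/y\ge2/\xi>1.85$. The function $g(y)/y=4y-6+2/y$ increases for $y\ge1$ and equals $1.65$ at $y=8/5$. Thus $z_1\ge y>8/5$.

(c) If $x_v\ge3/2$, then $\epsilon_2x_v\ge1$. Lemma 1(b), applied to single edges, shows that every node sharing a triangle with $v$ also reaches $3/2$. This propagates through the cluster.

For the last claim, let $z$ be a large constant on the cluster and a small positive constant elsewhere. No triangle meets both sets, so all $f_i(z)<0$ at $\epsilon_1=0$. Hence $z$ is a barrier for small $\epsilon_1$. ∎

The threshold at weak pairwise coupling is therefore

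$$
\epsilon_2^c=\frac1{\xi\lambda}. \tag{4}
$$

For three globally coupled nodes, $\lambda=1$ and $\epsilon_2^c\approx0.926$. This is the exact position of the transcritical point located near 1 in Ref. [9]. At $\epsilon_1=0$ the neighbors remain at zero even beyond this point, but any positive pairwise coupling releases them.

### B. Random networks

Next we consider the Erdős–Rényi network $G(N,p)$, and write

$$
d=Np,\qquad \epsilon_1=\alpha/d,
$$

with $\alpha>0$ fixed. Statements about random networks hold with probability tending to one as $N\to\infty$. The letters $c$ and $C$ denote positive constants independent of $N$. Our main result is that Eq. (4) stays exact up to the pairwise threshold $\alpha=2$, and that the cascade it triggers is global.

**Theorem 2.** *Let $p\to0$ and $d/\log N\to\infty$, and fix $\delta\in(0,1)$.*

*(a) If $\alpha<2$, $0\le\epsilon_2\le1/\delta$ and $\epsilon_2\xi\lambda\le1-\delta$, then only the seed tips, and $\max_{i\ne1}x_i=o(1)$.*

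*(b) If $N^2p^3\to\infty$ and $\epsilon_2\xi\lambda\ge1$, then $F=1-o(1)$. If also $N^2p^3/\log N\to\infty$, then $F=1$.*

*(c) If $\alpha>2$, then $F=1$ for every $\epsilon_2\ge0$.*

We use the following standard facts, which come from Chernoff and union bounds [18]. Here $D$ is the largest number of common neighbors of two nodes.

- The network is connected, and all degrees are $(1+o(1))d$.
- All nodes have $T_i\le4d^2p+2\log N$. If $d^2p\to\infty$, then $T_1=(1+o(1))d^2p/2$.
- If $dp\ge\log^2N$, every pair of nodes has $(1+o(1))dp$ common neighbors. Otherwise $D\le\log^3N$. If $p\le N^{-3/4}$, then $D\le4$.

By passing to subsequences, we may treat different ranges of $p$ separately.

*Proof of (c).* At the node with the smallest state, the equilibrium equation gives $g(x_i)\ge(1-o(1))\alpha>2$. By Eq. (2), every state is at least $3/2$. ∎

*Proof of (a).* We construct a barrier. Put

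$$
\theta=\frac{\epsilon_2\xi}{1-\delta/2},\qquad \rho=\frac{1-\delta}{1-\delta/2},\qquad w=\sum_{k\ge0}(\theta L)^k\mathbf 1_\Gamma,\qquad W=\max_iw_i .
$$

Since $\theta\lambda\le\rho<1$, the series converges and $\|w\|_2\le C\sqrt d$. The vector $w$ vanishes off $\Gamma$, and on $\Gamma$ it satisfies $w_i=1+\theta(Lw)_i$. We need the estimates

$$
\epsilon_2\max_iT_i\le Cd,\qquad DW=o(d),\qquad \epsilon_2D^2W^2=o(d). \tag{5}
$$

The first follows from $\epsilon_2dp\le C$. This bound is clear if $dp\le1$. Otherwise it holds because $\lambda\ge2T_1/|\Gamma|=(1+o(1))dp$. For the other two estimates there are three ranges.

- If $dp\ge\log^2N$, then $\lambda$ and $D$ both equal $(1+o(1))dp=o(d)$. Hence $W\le(1-\theta D)^{-1}\le C$ and $\epsilon_2D\le C$.
- If $p\le N^{-3/4}$, then $L$ has no edges, because $\mathbb E\,T_1\to0$. Hence $W=1$ and $D\le4$.
- In between, $d\ge N^{1/4}$ and $D\le\log^3N$. Each entry of $(\theta L)^k\mathbf 1_\Gamma$ is at most $\min\{(\theta D)^k,\rho^k\sqrt{|\Gamma|}\}$. Splitting the series at $k=\sqrt{\log N}$ gives $W\le N^{o(1)}+C\sqrt d\,e^{-c\sqrt{\log N}}$. Hence $D^2W^2=o(d)$.

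This proves Eq. (5). Now set $\xi'=\xi(1-\delta/4)/(1-\delta/2)$ and $M=2\xi'+2\tau$, where $\tau>0$ is a small constant. Define

$$
z_1=\xi',\qquad z_i=Mw_i/d\quad(i\in\Gamma),\qquad z_i=\tau/d\quad\text{otherwise}.
$$

For $i\ne1$ we have $z_i\le(\tau+Mw_i)/d=o(1)$, so $h(z_i)=(2-o(1))z_i$.

Consider the part of the input to a node $i\ne1$ that does not involve the seed. After multiplication by $d$, it is at most

$$
(1+o(1))\alpha\tau+\frac{\alpha MDW}{d}+\frac{\epsilon_2}{d}\left(2T_i\tau^2+2\tau MD^2W+M^2D^2W^2\right)\le\alpha\tau+C\tau^2+o(1),
$$

with $C$ independent of $\tau$. Choose $\tau$ so that $\alpha+C\tau<2$. Then $f_i(z)<0$ for every $i\ne1$ outside $\Gamma$.

For $i\in\Gamma$, the terms involving the seed add

$$
\alpha\xi'+2\epsilon_2\xi'M(Lw)_i=\alpha\xi'+2(1-\delta/4)M(w_i-1).
$$

Since $\alpha\xi'+2\tau\le2(1-\delta/4)M$, the total is at most $2(1-\delta/4)Mw_i$. This is less than $d\,h(z_i)$.

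The input to the seed is at most $\alpha M\sqrt{|\Gamma|}\,\|w\|_2/d^2+\epsilon_2\lambda M^2\|w\|_2^2/d^2=O(1/d)$. This is less than the positive constant $h(\xi')-r$. Thus $z$ is a barrier, and $x\le z$. ∎

Part (b) needs more work, because $\lambda$ may come from a single small star in $L$, whose tipping could stay local. However, Theorem 1(b) raises the seed from $\xi$ to above $8/5$. The next lemma shows that this increase makes many other parts of $L$ unstable.

**Lemma 2.** *Suppose $p\ge N^{-5/8}$, $dp\le\log^2N$ and $dp=N^{-b+o(1)}$ for a constant $b\in[0,1/4]$. There is $\kappa>0$ such that either $\lambda=1$, or $\lambda(L-R)\ge0.7\lambda$ for every set $R$ of at most $N^\kappa$ nodes.*

*Proof.* Condition on $n=|\Gamma|=N^{(1-b)/2+o(1)}$. Then $L$ is distributed as $G(n,p)$, and it has at least one edge.

Suppose $b>0$. Then $np\to0$, so $L$ is a forest. The expected number of copies of a fixed tree with $j$ edges is $N^{e_j+o(1)}$, where

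$$
e_j=(1-b)/2-jb. \tag{6}
$$

If $e_j<0$ there are no copies. If $e_j>0$ there are $N^{e_j+o(1)}$ components isomorphic to that tree [19].

Let $K\ge1$ be the largest integer with $e_K\ge0$. Every component has at most $K$ edges, so $\lambda\le\sqrt K$. If $K=1$, then $\lambda=1$. Otherwise, at least $N^{b-o(1)}$ components are stars with $K-1$ edges. One of them survives the removal of any $N^{b/2}$ nodes, and its eigenvalue is $\sqrt{K-1}\ge\lambda/\sqrt2$.

Suppose $b=0$, and let $\Delta$ be the maximum degree of $L$. Krivelevich and Sudakov [20] proved that

$$
\lambda(G(n,p))=(1+o(1))\max\{\sqrt\Delta,\,np\} \tag{7}
$$

whenever this maximum tends to infinity.

Put $Q(j)=\Pr[\mathrm{Bin}(n-1,p)\ge j]$, and let $k$ be the largest integer with $nQ(k)\ge1/\log N$. Then $k\to\infty$ and $k\le\log^3N$. A union bound gives $\Delta\le k$. Let $j=\lfloor k/2\rfloor$. Binomial tails are log-concave and $Q(0)=1$, so $Q(j)\ge Q(k)^{1/2}$. The expected number of nodes of degree at least $j$ is therefore at least $(n/\log N)^{1/2}=N^{1/4+o(1)}$.

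For two given nodes, conditioning on the edge between them shows that the covariance of these degree events is

$$
p(1-p)\Pr[\mathrm{Bin}(n-2,p)=j-1]^2\le p\left(\frac{jQ(j)}{(n-1)p}\right)^2=o\big(Q(j)^2\big).
$$

By Chebyshev's inequality there are at least $N^{1/4-o(1)}$ such nodes. In particular $\Delta\to\infty$, so Eq. (7) applies.

A set $R$ of at most $N^{1/5}$ nodes contains or is adjacent to at most $(D+1)N^{1/5}$ nodes of $L$. So a star with $j$ edges survives its removal. All but a vanishing fraction of the $T_1=N^{1/2+o(1)}$ edges also survive. Hence

$$
\lambda(L-R)\ge(1-o(1))\max\{\sqrt{k/2},\,np\}\ge(1-o(1))\lambda/\sqrt2>0.7\lambda .
$$

This completes the proof. ∎

*Proof of Theorem 2(b).* We first find the triangle cluster of the seed. For a set $S$ of at most $N/2$ nodes, let $X_S$ count the triangles with exactly one node in $S$. Its mean is $\nu\ge|S|d^2p/9$.

Janson's inequality [18] states that $\Pr[X_S\le\nu/2]\le\exp(-\nu^2/8\bar\Delta)$. Here $\bar\Delta$ is the expected number of ordered pairs of these triangles, equal or not, that share an edge. Since $\bar\Delta\le\nu(1+3dp)$,

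$$
\Pr[X_S\le\nu/2]\le\exp\big(-c|S|\min\{d^2p,\,d\}\big).
$$

If $d^2p/\log N\to\infty$, a union bound over all $S$ shows that the network is one triangle cluster and that every $T_i\ge d^2p/18$.

If only $d^2p\to\infty$, the union bound still covers all $S$ with $|S|\ge\eta N$, for any fixed $\eta<1/3$. Then no union of clusters has size between $\eta N$ and $(1-\eta)N$, so one cluster has more than $(1-\eta)N$ nodes. Since $\eta$ is arbitrary, this cluster has $(1-o(1))N$ nodes. By symmetry it contains the seed with probability tending to one.

It remains to show that this cluster tips. By monotonicity we may take $\epsilon_2=1/(\xi\lambda)$. Theorem 1(b) gives $x_1>8/5$.

*Range $p\le N^{-5/8}$.* The expected number of two-edge paths in $L$ is at most $N^3p^5\to0$. Hence $\lambda=1$ and $\epsilon_2>2/3$, and Theorem 1(c) applies.

*Range $dp\ge\log^2N$.* Every $L_v$ has minimum degree $(1+o(1))\lambda$. Since $3/2>\xi$, Lemma 1(b) shows that a node at or above $3/2$ brings all its neighbors to $3/2$. This spreads through the whole network.

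*Intermediate range.* Here $1/\epsilon_2\le2\log^3N$, all $T_i\ge N^{1/8}/18$, and Lemma 2 applies along subsequences. Call a node $v$ *strong* if $\epsilon_2x_v\ge1$.

We first show that the seed is strong. This is clear if $\lambda=1$. Otherwise, let $R$ be the set of nonisolated nodes of $L$ with state at least $3/2$. If $|R|\le N^\kappa$, Lemma 2 gives

$$
\epsilon_2x_1\lambda(L-R)\ge1.6\times0.7/\xi>1 .
$$

Lemma 1(a), applied to $L-R$ without its isolated nodes, then produces a member of $R$ in $L-R$. This is impossible, so $|R|>N^\kappa$.

Each $j\in R$ has a neighbor $k$ in $L$, and $h(x_k)\ge2\epsilon_2x_1x_j\ge3\epsilon_2$. By Eq. (2), either $x_k\ge3/2$ or $2x_k\ge h(x_k)$. In both cases $x_k\ge3\epsilon_2/2$. Therefore

$$
4x_1^3\ge h(x_1)\ge\epsilon_2\sum_{j\in R}x_j(Lx)_j\ge\tfrac94\epsilon_2^2N^\kappa .
$$

Thus $x_1$ is at least a positive power of $N$, and the seed is strong.

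Now let $v$ be any strong node. Apply Lemma 1(b) to single edges of $L_v$. Each node $j$ sharing a triangle with $v$ has $x_j\ge3/2$ and $4x_j^2\ge2\epsilon_2x_v$. The first inequality gives $4x_v^3\ge\frac92\epsilon_2T_v$, so $x_v\ge N^{1/24-o(1)}$. The second then gives $x_j\ge N^{1/48-o(1)}$, so $j$ is strong. By induction the whole cluster tips. ∎

Theorem 2 makes the dependence on density explicit. Let $p=N^{-a}$ and $0<\alpha<2$. Equation (7), and Eq. (6) with $b=2a-1$, give

$$
\epsilon_2^c=\frac{1+o(1)}{\xi}\times
\begin{cases}
1/(Np^2), & 0<a<\frac12,\\[4pt]
\sqrt{2\log\log N/\log N}, & a=\frac12,\\[4pt]
1/\sqrt k, & \frac{k+2}{2k+3}<a<\frac{k+1}{2k+1},\quad k=1,2,\dots
\end{cases} \tag{8}
$$

In the last line, $L$ contains a star with $k$ edges and no larger tree. For $2/3<a<1$, the seed lies in no triangle, and no bounded $\epsilon_2\ge0$ produces a cascade.

The scale $N^{-2/3}$ is where triangles that share nodes begin to percolate [21]. Triangles that share edges percolate only at the larger scale $N^{-1/2}$, so the cascade does not need them.

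A single collective variable does not reproduce Eq. (8). Replacing all states by one value and averaging the forcing gives $h(x)=r/N+\alpha x+\epsilon_2d^2p\,x^2$. The low root of this equation disappears at $\epsilon_2\simeq(2-\alpha)^2/(4rNp^3)$. That estimate has no steps, and for $a<1/2$ it is too large by a factor of order $1/p$.

### C. Bifurcation analysis on dense networks

For fixed $p$, the neighbors of the seed form a finite fraction of the network, and the two couplings reinforce each other. We write

$$
\epsilon_2=\frac{s}{\xi Np^2},\qquad q=\frac{ps}{1-s}.
$$

**Theorem 3.** *Fix $p\in(0,1]$, $s\ge0$ and $\alpha>0$, and define*

$$
\alpha_c=\frac{\left(\sqrt{2+q}-\sqrt q\right)^2}{1+q}\quad(s<1),\qquad \alpha_c=0\quad(s\ge1). \tag{9}
$$

*If $\alpha<\alpha_c$, only the seed tips. If $\alpha>\alpha_c$, every node tips.*

*Proof.* Since $\alpha_c\to0$ as $s\to1$, monotonicity lets us assume $s<1$. Any $\ell\le3$ distinct nodes have $Np^\ell+o(N)$ common neighbors.

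Let $z$ equal $U/N$ on $\Gamma$ and $V/N$ on the other nodes besides the seed. For $p=1$, omit $V$. Put $m=pU+(1-p)V$. Counting common neighbors shows that $N$ times the input to a node $i\ne1$ is

$$
(1+o(1))\Big[J(m)+\mathbf 1_\Gamma(i)\,\frac{z_1}{\xi}\Big(\frac{\alpha\xi}{p}+2sU\Big)\Big],\qquad J(m)=\alpha m+\frac{sp}{\xi}m^2, \tag{10}
$$

uniformly in $U,V\ge0$. The balance conditions $2V=J(m)$ and $2(1-s)U=J(m)+\alpha\xi/p$ combine into

$$
2m=\Psi(m),\qquad \Psi(m)=(1+q)J(m)+\frac{\alpha\xi}{1-s}. \tag{11}
$$

Direct minimization gives

$$
\inf_{m>0}\frac{\Psi(m)}m=(1+q)\alpha+2\sqrt{q(1+q)\alpha}.
$$

This expression increases with $\alpha$ and equals 2 at $\alpha=\alpha_c$.

Let $\alpha<\alpha_c$. Choose $m_0$ with $\Psi(m_0)<2m_0$, and set

$$
V=\tfrac12J(m_0)+\eta,\qquad U=\frac{J(m_0)+\alpha\xi/p}{2(1-s)}+\eta .
$$

For small $\eta>0$ we have $m<m_0$. Take $z_1$ to be a constant slightly above $\xi$. Since $h(z_i)=(2-o(1))z_i$, Eq. (10) gives $f_i(z)<0$ for $i\ne1$. The input to the seed is $O(1/N)$, so $z$ is a barrier.

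Let $\alpha>\alpha_c$. If $s=0$, the proof of Theorem 2(c) applies. If $s>0$, let $U/N$ and $V/N$ be the minima of $x$ over the two classes, and take $z_1=\xi$. Then Eq. (10) bounds the true inputs from below.

Suppose both minima are at most $3/2$. At the nodes attaining them, $h(x_i)\le2x_i$. This gives $2m\ge(1-o(1))\Psi(m)$, which contradicts $\inf\Psi(m)/m>2$. Hence $m\ge cN$. By Eq. (10), every node other than the seed then receives input at least $cN$, and so it tips. ∎

The boundary in Eq. (9) is the saddle-node at which the two roots of Eq. (11) merge. It decreases strictly from the pairwise threshold $\alpha=2$ at $s=0$ to zero at $s=1$, the point given by Eq. (4). For global coupling it reduces to $\alpha_c=(\sqrt{2-s}-\sqrt s)^2$. As $p\to0$, the region without cascades becomes the rectangle $\alpha<2$, $s<1$ of Theorem 2.

## IV. Containing tipping cascades with repulsive HOI

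For $\epsilon_2<0$ the system is no longer cooperative, so barriers are not available. It is still a gradient system, because $A$ and $B$ are symmetric. We consider dense networks and write

$$
\epsilon_2=-\frac{\beta}{N^2p^3}.
$$

**Theorem 4.** *Fix $p\in(0,1]$, $\beta\ge0$ and $\alpha>0$, and define*

$$
\alpha_r=\max\Big\{2,\ \frac{1+\sqrt3}{3}+\frac{3-\sqrt3}{6}\,\beta\Big\}. \tag{12}
$$

*(a) If $\alpha<\alpha_r$, every node other than the seed stays below $x_f$ for all time.*

*(b) If $\alpha>\alpha_r$, either a cascade occurs or every limit point of the solution is a linearly unstable equilibrium.*

*Proof.* Inputs are at most $C(1+\max_i|x_i|^2)$ in absolute value. The cubic term therefore keeps all $|x_i(t)|\le C$.

By Ref. [22], $\|A-p\mathbf 1\mathbf 1^T\|=O(\sqrt N)$. Each $L_i$ is a principal submatrix of $A$, so $x^TL_ix=p(Ax)_i^2+O(N^{3/2})$. Let $m$ be the mean of the states, $y=Ax/d$, and $P(u)=\alpha u-\beta u^2$. Then $\|y-m\mathbf 1\|_2=O(1)$ and

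$$
\dot x_i=-h(x_i)+r\delta_{i1}+P(m)+e_i,\qquad |e_i|\le C|y_i-m|+CN^{-1/2}. \tag{13}
$$

In particular, $\|e\|_2=O(1)$.

Define $u(t)$ by $\dot u=-h(u)+P(m)$ and $u(0)=0$. This function is also bounded. Fix $\ell\in(0,x_f)$. Let $t_\ell\le\infty$ be the first time at which $u$, or some $x_i$ with $i\ne1$, reaches $\ell$.

On $(-\infty,\ell]$ we have $h'\ge c$. Up to time $t_\ell$, the quantity $E=\sum_{i\ne1}(x_i-u)^2$ therefore obeys $\dot E\le-2cE+C\sqrt E$, so $E\le C$. The Cauchy–Schwarz inequality gives $m-u=o(1)$ and $y_i-u=o(1)$ for all $i$. Hence every $e_i=o(1)$. Applying the same contraction node by node gives, uniformly up to time $t_\ell$,

$$
x_i=u+o(1)\quad(i\ne1),\qquad \dot u=u\,\psi(u)+o(1),\qquad \psi(u)=\alpha-g(u)-\beta u. \tag{14}
$$

The function $\psi$ is concave. Since $g(x_f)=(1+\sqrt3)/3$, we have $\min\{\psi(0),\psi(x_f)\}=\alpha-\alpha_r$.

(a) There is $\ell_0\in(0,x_f)$ with $\psi(\ell_0)<0$. Choose $\ell\in(\ell_0,x_f)$. By Eq. (14), $u$ cannot cross $\ell_0$ before time $t_\ell$, and $x_i\le\ell_0+o(1)<\ell$ for $i\neq1$. Hence $t_\ell=\infty$.

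(b) Now $\psi>0$ on $[0,\ell_1]$ for some $\ell_1\in(x_f,1/2)$. Choose $\ell$ so small that $\alpha'=\alpha-2\beta\ell/p^2>2$. The input to node $i$ can be written as

$$
\sum_jA_{ij}x_j\Big(\epsilon_1+\epsilon_2\sum_kA_{ik}A_{jk}x_k\Big).
$$

Before time $t_\ell$, the bracket is at least $\alpha'/d$. So all states remain nonnegative, and $Y=\sum_{i\ne1}x_i$ obeys

$$
\dot Y\ge(\alpha'-2-o(1))Y+x_1 .
$$

The seed makes $Y$ positive, after which $Y$ grows exponentially. Thus $t_\ell<\infty$, and $m(t_\ell)=\ell+o(1)$.

Suppose there is no cascade. Since $h$ is concave on $(-\infty,1/2]$, averaging Eq. (13) and using Jensen's inequality gives $\dot m\ge m\psi(m)-o(1)$ at all times. Hence $m$ rises to $\ell_1$ and never falls below it again.

In a gradient system, every limit point of a bounded solution is an equilibrium. At such a point $m\ge\ell_1$, so some node $i\ne1$ has $x_f<x_i\le1/2$. The Jacobian is symmetric and has the positive diagonal entry $-h'(x_i)$. It therefore has a positive eigenvalue. ∎

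The second alternative in (b) does occur. With global coupling, symmetry keeps $x_2=\dots=x_N$. If $\psi(1/2)<0$, this common state stays below $1/2$, although it is unstable to perturbations that separate the nodes. This symmetry-breaking instability is a large-network analog of the pitchfork reported for three nodes in Ref. [9].

Equation (12) shows that repulsion leaves the threshold unchanged until $\beta=4+2/\sqrt3\approx5.15$, and raises it linearly afterwards. Repulsion thus acts at $|\epsilon_2|$ of order $1/(N^2p^3)$, whereas attraction needs order $1/(Np^2)$. The reason is that repulsion only has to limit a collective mode, to which all triangles contribute. Attraction must amplify the weak disturbance caused by one node.

## V. Conclusion

We have derived sharp thresholds for the effects of HOIs that Ref. [9] observed numerically. For attractive HOIs, the controlling quantity is the largest eigenvalue of the seed's neighborhood graph. It gives the onset of a cascade on every network at weak pairwise coupling. On random networks with $N^{-2/3}\ll p\ll1$ and subcritical pairwise coupling, it separates the tipping of the seed alone from the tipping of almost every node, and it yields the staircase in Eq. (8).

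On dense networks, the attractive boundary is the saddle-node curve in Eq. (9). The limit of stable protection by repulsive HOIs is the piecewise linear curve in Eq. (12).

Some cases remain open. For bounded mean degree, as in the simulations of Ref. [9], we have the exact threshold only in the limit of weak pairwise coupling. When $N^2p^3$ tends to a positive constant, Theorems 1 and 2 give the onset of a cascade but not its size. Our repulsive threshold is proved only for dense networks.
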